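\documentclass{article}
\usepackage{amsfonts,amsmath}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{Remark}{\par\smallskip\noindent{\bf Remark.}}{\par\smallskip}

\def\eps{\varepsilon}
\def\d{\mathrm{d}}
\def\m{\mathrm{m}}
\def\R{\mathbb{R}}
\def\RR{\mathcal{R}}
\def\Riem{\mathrm{R}}
\def\Ric{\mathrm{Ric}}
\def\Scal{\mathrm{Scal}}
\def\II{\mathrm{II}}
\def\sob{\mathrm{H}}
\def\bsob{\mathrm{H}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\bf\Large Homogenization of Heat Equations on\\ Tubular Neighborhoods by Radial Comparison}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
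\end{center}

\vskip0.5cm

\begin{quote}
{\bf Abstract.} {\sl We give a short proof of Wittich's theorem that the
renormalized Dirichlet heat semigroup of a shrinking tube around a closed
submanifold of a Riemannian manifold converges to a Schr\"odinger semigroup on
the submanifold. The curvature expansion of the metric is replaced by the Gauss
lemma and a Poincar\'e inequality on each normal ray. The proof covers every
codimension and every ambient metric, and gives convergence in operator norm.}
\end{quote}

\section{Introduction}

Let $L(\eps)$ be the tube of radius $\eps$ around a closed submanifold $L$ of a
Riemannian manifold $M$. The bottom of its Dirichlet spectrum diverges like
$\lambda_0/\eps^2$, where $\lambda_0$ is the lowest Dirichlet eigenvalue of the
unit ball in a normal space. Wittich \cite{W} proved that, once this term is
subtracted and the tube is rescaled, the quadratic forms epi-converge and the
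resolvents and semigroups converge strongly. The limit is governed by an operator
$\Delta_L+W_L$ on $L$ with a geometric potential. We give a simpler proof of
these results. They are stated in Section \ref{results}, when the notation is
available.

The natural approach is to compare the metric of $M$ with the Sasaki metric of
the normal bundle. The two agree up to a factor $1+O(\eps)$, but this appears
useless for energies of order $\eps^{-2}$. In \cite{W}, the metric is therefore
expanded to second order. A curvature term of order one survives the rescaling.
It is controlled by writing it in terms of rotation fields, using the symmetries
of the curvature tensor, and by a spectral decomposition of the vertical
Laplacian. Nobis and Wittich \cite{NW} follow the same scheme. Adiabatic
perturbation theory \cite{LT,HLT} treats far more general cross-sections, to
higher order, by constructing almost invariant subspaces.

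The curvature term is absent in Euclidean space. There, it is standard to bound
the transverse energy from below by the Poincar\'e inequality of the flat ball,
see for instance \cite{LL}. For Euclidean hypersurfaces,
Krej\v{c}i\v{r}\'{\i}k, Raymond and Tu\v{s}ek \cite{KRT} obtain norm resolvent
convergence very simply, by enclosing the form between two decoupled forms and
inverting the inequalities.

Our observation is that the crude $1+O(\eps)$ comparison suffices in general. By
the Gauss lemma, the two metrics agree {\em exactly} in the radial direction, so
the error involves only the non-radial derivatives. The radial derivative alone
already carries an energy of at least $\lambda_0/\eps^2$. Hence the error is
$O(\eps)$ times the {\em renormalized} energy. This is Proposition \ref{key}.
Curvature then plays no part in the convergence proof.

We take the setting, the reference metric and the idea of a relative form bound
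from \cite{W}, and the passage from such a bound to the resolvents from
\cite{KRT}. That passage, followed by the Weierstrass approximation theorem,
replaces the convergence of minimizers, the compact embeddings and the contour
integrals of \cite{W}. The contribution of this paper is the radial proof of the
bound.

Sections \ref{dirichlet}--\ref{rescaling} set up the problem. Section
\ref{radial} contains the radial comparison and, independently of the rest, the
evaluation of $W_L$ in terms of curvature. Section \ref{vertical} treats the
reference form, and Section \ref{proofs} concludes the proofs. No result of the
papers cited above is used.

\section{The Dirichlet problem on thin tubes}\label{dirichlet}

Let $L$ be a closed embedded submanifold of $(M,g)$, of dimension $l$ and
codimension $k\geq1$, with induced metric $g_L$. As in \cite{W}, we assume that
the normal exponential map $\exp^\perp$ is a diffeomorphism onto the tube for
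some radius greater than one; this can be arranged by scaling $g$. We use it to
identify $L(\eps)$, $0<\eps\leq1$, with $\{\xi\in NL:|\xi|<\eps\}$. All functions
are real, $\Delta=-\diver\grad$, and $\m,\m_L$ are the volume measures of
$g,g_L$. The {\em Dirichlet Laplacian} $\Delta_\eps$ is the self-adjoint operator
on $L^2(L(\eps),\m)$ with form $\int|\d f|^2\,\d\m$, $f\in\bsob^1(L(\eps))$.

Let $0<\lambda_0<\lambda_1$ be the two lowest Dirichlet eigenvalues of the unit
ball $B\subset\R^k$. The eigenvalue $\lambda_0$ is simple, and its normalized
positive eigenfunction $u_0\in C^\infty(\overline B)$ is radial. If $P_0$ is the
orthogonal projection onto $\R u_0$, then
\begin{equation}\label{ball}
\int_B\big(|\nabla\phi|^2-\lambda_0\phi^2\big)\,\d w\;\geq\;
(\lambda_1-\lambda_0)\int_B(\phi-P_0\phi)^2\,\d w\;\geq\;0,
\qquad\phi\in\bsob^1(B).
\end{equation}

\section{The tube and its reference metric}\label{geometry}

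Let $\pi:L(1)\to L$ be the projection, and put $\overline v=v\circ\pi$ for
functions $v$ on $L$. Local coordinates $x$ on $L$ and a local orthonormal frame
$\nu_1,\dots,\nu_k$ of $NL$ give {\em Fermi coordinates} $(x,w)$, $w\in B$, for
the point $\xi=\sum_\beta w^\beta\nu_\beta(x)$. We write $r=|w|$, and
$\partial_r=r^{-1}w\cdot\nabla_w$ for the radial field. In this frame the normal
connection is $\partial_i+C_i(x)$, with {\em skew-symmetric} $k\times k$ matrices
$C_i$. The horizontal lift of $\partial_i=\partial/\partial x^i$ is
$$
X_i=\partial_i-(C_iw)\cdot\nabla_w .
$$

\begin{Definition} The {\em reference metric} $g_0$ is the Sasaki metric of $NL$:
the fields $\partial/\partial w^\beta$ are orthonormal and orthogonal to the
$X_i$, and $g_0(X_i,X_j)=g_{L,ij}$.
\end{Definition}

Its norm on covectors and its volume measure are therefore given by
\begin{equation}\label{sasaki}
|\d u|_0^2=g_L^{ij}\,X_iu\,X_ju+|\nabla_wu|^2,\qquad \d\m_0=\d\m_L(x)\,\d w ,
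\end{equation}
with summation over $i,j$. From now on, $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2:=L^2(L(1),\m_0)$, and $\|\cdot\|$ also denotes the
operator norm. We abbreviate $\bsob^1:=\bsob^1(L(1))$. The form
$q_0(u):=\int_{L(1)}|\d u|_0^2\,\d\m_0$ is the square of an equivalent norm on
this space.

\section{The rescaled and renormalized forms}\label{rescaling}

The density $\rho:=\d\m/\d\m_0$ is smooth and positive on $\overline{L(1)}$. Put
$$
(S_\eps u)(\xi):=\eps^{-k/2}u(\xi/\eps),\qquad
\Sigma_\eps u:=\rho^{-1/2}S_\eps u .
$$
By (\ref{sasaki}), these maps are unitary from $L^2$ onto $L^2(L(\eps),\m_0)$ and
$L^2(L(\eps),\m)$, respectively. Both map $\bsob^1$ isomorphically onto
$\bsob^1(L(\eps))$.

\begin{Definition} Let
$\Delta(\eps):=\Sigma_\eps^{-1}(\Delta_\eps-\lambda_0/\eps^2)\Sigma_\eps$. For
$\alpha\in\R$, let $F_{\eps,\alpha}$ be one half of the form of
$\Delta(\eps)+\alpha$, that is,
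$$
2F_{\eps,\alpha}(u):=\int_{L(\eps)}|\d\Sigma_\eps u|^2\,\d\m
+\Big(\alpha-\frac{\lambda_0}{\eps^2}\Big)\|u\|^2,\qquad u\in\bsob^1 .
$$
\end{Definition}

As usual, the change of measure produces a potential, namely
\begin{equation}\label{pot}
W:=\rho^{1/2}\Delta\rho^{-1/2}
=\tfrac12\diver\grad\log\rho-\tfrac14|\d\log\rho|^2
\in C^\infty(\overline{L(1)}).
\end{equation}
This is the potential of \cite[Proposition 1]{W}, where the symbol $\Delta$
stands for $\diver\grad$.

\begin{Proposition}\label{form} For $u\in\bsob^1$ and $\psi=S_\eps u$,
$$
2F_{\eps,\alpha}(u)=\int_{L(\eps)}\Big(|\d\psi|^2
+\Big(W+\alpha-\frac{\lambda_0}{\eps^2}\Big)\psi^2\Big)\,\d\m_0 .
$$
\end{Proposition}

\begin{Proof} With $h=\rho^{-1/2}$ we have
$|\d(h\psi)|^2=h^2|\d\psi|^2+g(\d h,\d(h\psi^2))$. For
$\psi\in C_c^\infty(L(\eps))$, Green's formula turns the $\m$-integral of the
last term into $\int h\psi^2\Delta h\,\d\m=\int W\psi^2h^2\,\d\m$. Now use
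$h^2\m=\m_0$, and extend by density.
\end{Proof}

\section{The convergence results}\label{results}

Since $u_0$ is radial, it defines a function on $L(1)$. By (\ref{sasaki}),
$$
J:L^2(L)\to L^2,\qquad Jv:=u_0\overline v,
$$
is an isometry, with adjoint $(J^*u)(x)=\int_Bu_0(w)\,u(x,w)\,\d w$. Let
$E_0:=JJ^*$ be the orthogonal projection onto its range. With $\Delta_L\geq0$ the
Laplacian of $L$, set
$$
W_L:=W|_L,\qquad H_L:=\Delta_L+W_L,\qquad\alpha_0:=\lambda_0-\min W_L .
$$
We shall see in Lemma \ref{split} that $Jv\in\bsob^1$ if and only if
$v\in\sob^1(L)$. The limit functional on $\bsob^1$ is
$$
F_\alpha(u):=\begin{cases}
\frac12\int_L\big(|\d v|^2+(W_L+\alpha)v^2\big)\,\d\m_L&\text{if }u=Jv,\\
\infty&\text{if }u\neq E_0u.
\end{cases}
$$

\begin{Proposition}\label{coercive} There is $K\geq1$ such that
$F_{\eps,\alpha}\geq\frac14q_0$ whenever $\alpha\geq\alpha_0$ and
$\eps\leq1/(2K)$.
\end{Proposition}

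\begin{Theorem}\label{epi} Let $\alpha\geq\alpha_0$. As $\eps\to0$,
$F_{\eps,\alpha}$ epi-converges to $F_\alpha$ in the weak topology of $\bsob^1$.
More precisely, for every $u\in\bsob^1$:
\begin{enumerate}
\item[(i)] $F_{\eps,\alpha}(u)\to F_\alpha(u)$;
\item[(ii)] $\liminf_nF_{\eps_n,\alpha}(u_n)\geq F_\alpha(u)$ whenever
$\eps_n\to0$ and $u_n\to u$ weakly in $\bsob^1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{semi} {\rm(i)} If $\alpha\in\R$ and
$-\alpha\notin\spec H_L$, then $\Delta(\eps)+\alpha$ is invertible for small
$\eps$, and
$$
\big\|(\Delta(\eps)+\alpha)^{-1}-J(H_L+\alpha)^{-1}J^*\big\|=O(\eps).
$$
{\rm(ii)} For every compact set $I\subset(0,\infty)$,
$$
\lim_{\eps\to0}\;\sup_{t\in I}\,
\big\|e^{-\frac t2\Delta(\eps)}-Je^{-\frac t2H_L}J^*\big\|=0 .
$$
{\rm(iii)} If $u_\eps\to u$ in $L^2$, then
$e^{-\frac t2\Delta(\eps)}u_\eps\to Je^{-\frac t2H_L}J^*u$ in $L^2$, uniformly
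for $t\in I$.
\end{Theorem}

\begin{Remark} These are Proposition 2 and Theorems 1 and 2 of \cite{W}, with
norm convergence in place of strong convergence. There, $Jf(H_L)J^*$ is written
$E_0f(H_L)E_0$. As in \cite{W}, we use the sequential description of
epi-convergence, which applies to equi-coercive families \cite[Chapter 8]{DM}.
The resolvent statement is made in \cite{W} for
$\alpha\geq\lambda_0+\inf W_L$, apparently a misprint for $\alpha\geq\alpha_0$.
Theorem \ref{semi}(i) covers every real $\alpha$ for which the limit operator is
defined. The geometric formula for $W_L$ is Proposition \ref{curvature} below.
\end{Remark}

\section{A radial comparison of the two metrics}\label{radial}

\subsection{The comparison inequality}

At a point $x$ of the zero section, the differential of $\exp^\perp$ is the
identity of $T_xL\oplus N_xL$. Thus $g=g_0$ at all points of $L$. Also
$W=\overline{W_L}$ there. All these objects are smooth on the compact set
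$\overline{L(1)}$, so there is $K\geq1$ with
\begin{equation}\label{crude}
\big|\,|\eta|^2-|\eta|_0^2\,\big|\leq Kr\,|\eta|_0^2,\qquad
|W-\overline{W_L}|\leq K\lambda_0r
\end{equation}
on $L(1)$, for all covectors $\eta$. This fixes the constant $K$. The only other
fact about $g$ that we need is the Gauss lemma, whose classical proof we recall.

\begin{Lemma}\label{gauss} On $L(1)\setminus L$, the gradient of $r$ is
$\partial_r$, both for $g$ and for $g_0$.
\end{Lemma}

\begin{Proof} For $g_0$ this follows from (\ref{sasaki}), since $\nabla_wr=w/r$
and $X_ir=-(C_iw)\cdot w/r=0$. For $g$, let $\nu(y)$ be a curve of unit normal
vectors and $c(r,y)=\exp^\perp(r\nu(y))$. The $r$-curves are unit speed
geodesics, so
$\partial_r\,g(\partial_rc,\partial_yc)=\frac12\partial_y|\partial_rc|^2=0$. At
$r=0$, the vector $\partial_rc$ is normal to $L$ and $\partial_yc$ is tangent to
$L$. Hence $g(\partial_rc,\partial_yc)=0$ for all $r$. So $\partial_r$ is a unit
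field orthogonal to the level sets of $r$, and $\d r(\partial_r)=1$.
\end{Proof}

\begin{Proposition}\label{key} For $0<\eps\leq1$ and $\psi\in\bsob^1(L(\eps))$,
$$
\Big|\int_{L(\eps)}\big(|\d\psi|^2-|\d\psi|_0^2\big)\,\d\m_0\Big|\leq
K\eps\int_{L(\eps)}\Big(|\d\psi|_0^2-\frac{\lambda_0}{\eps^2}\psi^2\Big)\,\d\m_0 .
$$
\end{Proposition}

\begin{Proof} By density, we may take $\psi\in C_c^\infty(L(\eps))$. Off the null
set $L$, write $\d\psi=(\partial_r\psi)\,\d r+\eta$, so that
$\eta(\partial_r)=0$. By Lemma \ref{gauss}, $\d r$ has length one and is
orthogonal to $\eta$ in both metrics. The radial terms therefore cancel, and
(\ref{crude}) gives
\begin{equation}\label{pointwise}
\big|\,|\d\psi|^2-|\d\psi|_0^2\,\big|=\big|\,|\eta|^2-|\eta|_0^2\,\big|
\leq K\eps\,|\eta|_0^2=K\eps\big(|\d\psi|_0^2-(\partial_r\psi)^2\big).
\end{equation}
Now fix a unit normal vector $\nu$. The radial function
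$\phi(w)=\psi(\eps|w|\nu)$ is Lipschitz with compact support in $B$. Applying
(\ref{ball}) to it yields
$$
\int_0^\eps(\partial_r\psi)^2(r\nu)\,r^{k-1}\,\d r\geq
\frac{\lambda_0}{\eps^2}\int_0^\eps\psi^2(r\nu)\,r^{k-1}\,\d r .
$$
Integrate over the unit normal bundle (whose fibers are two points if $k=1$). By
(\ref{sasaki}), the result is
$\int(\partial_r\psi)^2\,\d\m_0\geq\lambda_0\eps^{-2}\int\psi^2\,\d\m_0$. Insert
this into the integral of (\ref{pointwise}).
\end{Proof}

\subsection{The effective potential}

This subsection is not used in the proofs of the theorems. It recovers the
formula of \cite[Corollary 4]{W} by the usual Jacobi field computation, in which
only the determinant $\rho$ has to be expanded.

Fix $x\in L$ and orthonormal bases $(e_i)$ of $T_xL$ and $(\nu_\beta)$ of $N_xL$.
Let $\II$ be the second fundamental form and $\tau=\sum_i\II(e_i,e_i)$ the
tension field. Let $\kappa(a,b)=g(\Riem(a,b)b,a)$, which for orthonormal $a,b$ is
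the sectional curvature of $M$, and put
$$
\kappa_{TT}=\sum_{i,j}\kappa(e_i,e_j),\quad
\kappa_{TN}=\sum_{i,\beta}\kappa(e_i,\nu_\beta),\quad
\kappa_{NN}=\sum_{\beta,\gamma}\kappa(\nu_\beta,\nu_\gamma).
$$
Then $\Scal_M=\kappa_{TT}+2\kappa_{TN}+\kappa_{NN}$. The partial traces over
$T_xL$ of the Ricci and curvature tensors are
$\overline{\Ric}_{M/L}=\kappa_{TT}+\kappa_{TN}$ and
$\overline{\Riem}_{M/L}=\kappa_{TT}$.

\begin{Proposition}\label{curvature}
$W_L=\frac12\Scal_L-\frac14|\tau|^2
-\frac16\big(\Scal_M+\overline{\Ric}_{M/L}+\overline{\Riem}_{M/L}\big)$.
\end{Proposition}

\begin{Proof} Let $P_T,P_N$ be the projections of $T_xM$ onto $T_xL,N_xL$. For a
unit normal $\nu$, define endomorphisms of $T_xM$ by
$g(A_\nu a,b)=g(\II(P_Ta,P_Tb),\nu)$ and $\Riem_\nu a=\Riem(a,\nu)\nu$. At the
point $s\nu$, the horizontal lifts of the $e_i$ and the vertical vectors
$\nu_\beta$ form a $g_0$-orthonormal basis. The differential of $\exp^\perp$ maps
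them to $Y_i(s)$ and $Z_\beta(s)/s$, where $Y_i,Z_\beta$ are the Jacobi fields
along $\exp^\perp(s\nu)$ with
$$
Y_i(0)=e_i,\quad Y_i'(0)=-A_\nu e_i,\qquad
Z_\beta(0)=0,\quad Z_\beta'(0)=\nu_\beta .
$$
The Jacobi equation gives $Y_i''(0)=-\Riem_\nu e_i$, $Z_\beta''(0)=0$ and
$Z_\beta'''(0)=-\Riem_\nu\nu_\beta$. Taylor expansion in a parallel frame,
followed by $\log\det=\tr\log$, yields
\begin{align*}
\rho(s\nu)&=\det\big(1-sA_\nu-\tfrac{s^2}2\Riem_\nu(P_T+\tfrac13P_N)+O(s^3)\big),\\
\log\rho(s\nu)&=-s\tr A_\nu
-\tfrac{s^2}2\tr\big(A_\nu^2+\Riem_\nu(P_T+\tfrac13P_N)\big)+O(s^3).
\end{align*}
In particular, $\log\rho=0$ and $\grad\log\rho=-\tau$ on $L$. So the trace of the
Hessian of $\log\rho$ over $T_xL$ is $-g(\tau,\grad\log\rho)=|\tau|^2$. Since the
normal rays are geodesics, its trace over $N_xL$ is
$$
\sum_\beta\frac{\d^2}{\d s^2}\Big|_{s=0}\log\rho(s\nu_\beta)
=-|\II|^2-\kappa_{TN}-\tfrac13\kappa_{NN}.
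$$
By (\ref{pot}) and the Gauss equation $|\tau|^2-|\II|^2=\Scal_L-\kappa_{TT}$, we
obtain
$$
W_L=\tfrac12\Scal_L-\tfrac14|\tau|^2
-\tfrac16(3\kappa_{TT}+3\kappa_{TN}+\kappa_{NN}),
$$
which is the assertion.
\end{Proof}

\section{The vertical and horizontal forms}\label{vertical}

On $\bsob^1$, consider the forms
$$
q_V(u):=\int_{L(1)}\big(|\nabla_wu|^2-\lambda_0u^2\big)\,\d\m_0,\qquad
q_H(u):=\int_{L(1)}g_L^{ij}\,X_iu\,X_ju\,\d\m_0 .
$$
We use the same symbols for the associated bilinear forms. The fields $X_i$
commute with dilations in $w$. So for $\psi=S_\eps u$, formula (\ref{sasaki})
gives
\begin{equation}\label{scale}
\int_{L(\eps)}\Big(|\d\psi|_0^2-\frac{\lambda_0}{\eps^2}\psi^2\Big)\,\d\m_0
=\eps^{-2}q_V(u)+q_H(u).
\end{equation}
Applying (\ref{ball}) in each fiber, we also have
\begin{equation}\label{gap}
q_V(u)\geq(\lambda_1-\lambda_0)\|u-E_0u\|^2 .
\end{equation}

\begin{Lemma}\label{split} The maps $J:\sob^1(L)\to\bsob^1$ and
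$J^*:\bsob^1\to\sob^1(L)$ are bounded. For $v\in\sob^1(L)$ and $u\in\bsob^1$,
$$
q_V(Jv,u)=0,\qquad q_H(Jv,u)=\int_Lg_L(\d v,\d J^*u)\,\d\m_L .
$$
\end{Lemma}

\begin{Proof} By density, it suffices to treat $v\in C^\infty(L)$ and
$u\in C_c^\infty(L(1))$. Then $Jv$ is smooth on $\overline{L(1)}$ and vanishes on
the boundary. The first identity is the eigenvalue equation of $u_0$ in each
fiber. Since $C_i$ is skew-symmetric, the vector field $C_iw$ on $B$ is
divergence free and annihilates the radial function $u_0$. Hence
$$
X_i(Jv)=u_0\,\overline{\partial_iv},\qquad
\int_Bu_0\,X_iu\,\d w=\partial_i(J^*u).
$$
These formulas give the second identity. They also give the bounds, since they
imply $q_0(Jv)=\int_L(|\d v|^2+\lambda_0v^2)\,\d\m_L$ and, by the Cauchy--Schwarz
inequality, $\int_L|\d J^*u|^2\,\d\m_L\leq q_H(u)$.
\end{Proof}

\section{Convergence of the forms and of the semigroups}\label{proofs}

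\subsection{A two-sided bound and the proof of Proposition \ref{coercive}}

Let $\alpha\geq\alpha_0$ and $0<\eps\leq1/(2K)$. Define the comparison form
$G_{\eps,\alpha}$ on $\bsob^1$ by
$$
2G_{\eps,\alpha}(u):=\eps^{-2}q_V(u)+q_H(u)
+\langle u,(\overline{W_L}+\alpha)u\rangle .
$$
Since $W_L+\alpha\geq\lambda_0$ and $q_V\geq0$,
\begin{equation}\label{lower}
2G_{\eps,\alpha}(u)\geq\eps^{-2}q_V(u)+q_H(u)+\lambda_0\|u\|^2\geq q_0(u).
\end{equation}
For $\psi=S_\eps u$, Proposition \ref{form} and (\ref{scale}) show that
$$
2F_{\eps,\alpha}(u)-2G_{\eps,\alpha}(u)=\int_{L(\eps)}
\big(|\d\psi|^2-|\d\psi|_0^2+(W-\overline{W_L})\psi^2\big)\,\d\m_0 .
$$
By Proposition \ref{key}, (\ref{scale}) and (\ref{crude}), the modulus of this
integral is at most $K\eps$ times the middle expression in (\ref{lower}).
Therefore
\begin{equation}\label{sandwich}
(1-K\eps)\,G_{\eps,\alpha}\leq F_{\eps,\alpha}\leq(1+K\eps)\,G_{\eps,\alpha}.
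\end{equation}
As $K\eps\leq\frac12$, (\ref{lower}) and (\ref{sandwich}) prove Proposition
\ref{coercive}.

\subsection{Proof of Theorem \ref{epi}}

\begin{Proof} If $u=E_0u$, then $G_{\eps,\alpha}(u)=F_\alpha(u)$ for all $\eps$,
by Lemma \ref{split}. Otherwise $q_V(u)>0$, by (\ref{gap}). In both cases
$G_{\eps,\alpha}(u)$ increases to $F_\alpha(u)$ as $\eps\downarrow0$, and (i)
follows from (\ref{sandwich}).

For (ii), fix a small $\delta>0$. The form $G_{\delta,\alpha}$ is non-negative
and continuous on $\bsob^1$, hence weakly lower semicontinuous. By
(\ref{sandwich}) and monotonicity,
$$
\liminf_nF_{\eps_n,\alpha}(u_n)\geq\liminf_nG_{\delta,\alpha}(u_n)
\geq G_{\delta,\alpha}(u).
$$
Now let $\delta\downarrow0$.
\end{Proof}

\subsection{Proof of Theorem \ref{semi}}

\begin{Proof} (i) Let $\eps\leq1/(2K)$. By (\ref{lower}), the form
$2G_{\eps,\alpha_0}$ with domain $\bsob^1$ is closed, and its operator satisfies
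$T_\eps\geq\lambda_0$. By (\ref{sandwich}),
$\Delta(\eps)+\alpha_0\geq\lambda_0/2$. Clearly $H_L+\alpha_0\geq\lambda_0$. Put
$$
\RR_\eps:=(\Delta(\eps)+\alpha_0)^{-1},\qquad \RR_0:=J(H_L+\alpha_0)^{-1}J^* .
$$
A self-adjoint operator $A\geq c>0$ with form $a$ satisfies
$\langle f,A^{-1}f\rangle=\sup_u\,(2\langle f,u\rangle-a(u))$. Hence
(\ref{sandwich}) implies
$(1+K\eps)^{-1}T_\eps^{-1}\leq\RR_\eps\leq(1-K\eps)^{-1}T_\eps^{-1}$, and so
$$
\|\RR_\eps-T_\eps^{-1}\|\leq2K\eps/\lambda_0 .
$$
Next, let $f\in L^2$ and $u=T_\eps^{-1}f$. Test the equation $T_\eps u=f$ with
$Jv$, where $v\in\sob^1(L)$ is arbitrary. By Lemma \ref{split},
$$
\int_L\big(g_L(\d v,\d J^*u)+(W_L+\alpha_0)\,v\,J^*u\big)\,\d\m_L
=\int_Lv\,J^*f\,\d\m_L .
$$
This says that $J^*u=(H_L+\alpha_0)^{-1}J^*f$, that is, $E_0u=\RR_0f$. Testing
with $u$ instead, and using (\ref{gap}) and (\ref{lower}), we get
$$
(\lambda_1-\lambda_0)\,\eps^{-2}\,\|T_\eps^{-1}f-\RR_0f\|^2
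\leq\langle f,u\rangle\leq\|f\|^2/\lambda_0 .
$$
Altogether,
\begin{equation}\label{norm}
\|\RR_\eps-\RR_0\|\leq
\Big(\frac{2K}{\lambda_0}+\frac1{\sqrt{\lambda_0(\lambda_1-\lambda_0)}}\Big)\,\eps ,
\end{equation}
which is (i) for $\alpha=\alpha_0$.

Now let $-\alpha\notin\spec H_L$. The operator $1+(\alpha-\alpha_0)\RR_0$ acts as
the identity on $\ker E_0$ and as $J(H_L+\alpha)(H_L+\alpha_0)^{-1}J^*$ on the
range of $E_0$, so it is invertible. By (\ref{norm}) and a Neumann series,
$$
(\Delta(\eps)+\alpha)^{-1}=\RR_\eps\big(1+(\alpha-\alpha_0)\RR_\eps\big)^{-1}
$$
exists for small $\eps$ and differs by $O(\eps)$ from
$\RR_0(1+(\alpha-\alpha_0)\RR_0)^{-1}=J(H_L+\alpha)^{-1}J^*$.

\smallskip\noindent (ii) The self-adjoint operators $\RR_\eps$ and $\RR_0$ have
their spectra in $[0,2/\lambda_0]$. Put
$\varphi(t,s)=\exp(-\frac t2(s^{-1}-\alpha_0))$ for $s>0$, and $\varphi(t,0)=0$.
Then
$$
\varphi(t,\RR_\eps)=e^{-\frac t2\Delta(\eps)},\qquad
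\varphi(t,\RR_0)=Je^{-\frac t2H_L}J^* .
$$
Since $\min I>0$, the function $\varphi$ is continuous on
$I\times[0,2/\lambda_0]$. Given $\delta>0$, choose a polynomial $p(t,s)$ with
$|\varphi-p|\leq\delta$ on this set. By the spectral theorem,
$$
\|\varphi(t,\RR_\eps)-\varphi(t,\RR_0)\|\leq2\delta+\|p(t,\RR_\eps)-p(t,\RR_0)\| .
$$
By (\ref{norm}), the last term tends to zero uniformly for $t\in I$. As $\delta$
is arbitrary, (ii) follows.

\smallskip\noindent (iii) This follows from (ii) and the bound
$\|e^{-\frac t2\Delta(\eps)}(u_\eps-u)\|\leq e^{t\alpha_0/2}\|u_\eps-u\|$.
\end{Proof}

\end{document}
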